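\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\bd}{\dim_{\mathrm{B}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{Self-conformal sets and dimension drop without exact overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the exact overlaps conjecture, recently proved for self-similar sets in the line, is false for self-conformal sets. Firstly, we construct $C^\infty$ iterated function systems whose attractors have dimension well below the expected value, although distinct compositions of equal length do not agree at any point of the attractor. Secondly, we show that for every finite $r$ the dimension can drop for exponentially separated $C^r$ systems. Finally, we construct $C^\infty$ self-conformal sets with arbitrarily small Hausdorff dimension and quasi-Assouad dimension 1.
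\end{abstract}

\section{Introduction}

This paper concerns self-conformal subsets of the line whose pieces overlap. Such a set has an expected dimension, given by the zero of a pressure function. The exact overlaps conjecture, also called the dimension drop conjecture, predicts that the true dimension can be smaller only if two different compositions of the defining maps coincide. For similarities this is now a theorem. We prove that it fails for smooth maps, and that it cannot be repaired by also counting coincidences on part of the attractor as exact overlaps. We destroy exact overlaps one at a time, while controlling the \emph{scales} at which the newly separated pieces become visible.

\subsection{Dimension drop and exact overlaps}

Let $X=[-1,1]$ and $r \in \{2,3,\dots,\infty\}$. By a $C^r$ iterated function system (IFS) we mean a collection $\mathbb{I}=\{S_i\}_{i\in\I}$ of $m\geq2$ maps $X\to X$ of class $C^r$ with $0<|S_i'|<1$. Its attractor is the non-empty compact set $F$ with
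\[
F=\bigcup_{i\in\I}S_i(F),
\]
and is called a \emph{self-conformal set}. For a word $\bu=u_1\cdots u_n\in\I^n$ put $S_\bu=S_{u_1}\circ\cdots\circ S_{u_n}$. The \emph{similarity dimension} of $\mathbb{I}$ is the number $s$ determined by
\[
\lim_{n\to\infty}\frac1n\log\sum_{\bu\in\I^n}\sup_{x \in F}|S_\bu'(x)|^s=0.
\]
One always has $\hd F\leq\min\{1,s\}$, and strict inequality is known as \emph{dimension drop}. The obvious cause is an \emph{exact overlap}, that is, a pair of distinct words with $S_\bu|_F=S_\bv|_F$.

The conjecture that there is no other cause for self-similar sets goes back to Simon \cite{simon}. Hochman \cite{hochman} ruled out dimension drop for exponentially separated systems of similarities, and further cases were settled by Varj\'u \cite{varju} and Rapaport \cite{rapalg}, among others. Proofs for all systems of similarities of the line have recently been given by OpenAI \cite{openai} and by Kittle and Kogler \cite{kk}. They show, more generally, that the dimension of a self-similar measure is the minimum of 1 and the ratio of its random walk entropy to its Lyapunov exponent.

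Much less is known for non-linear maps. Angelevska, K\"aenm\"aki and Troscheit \cite{akt} considered the following extension of the conjecture, and confirmed it for sets which have positive Hausdorff measure in their dimension.

\begin{ques}\label{quest1}
If a self-conformal set $F\subset\mathbb{R}$ is generated without exact overlaps, must $\hd F=\min\{1,s\}$?
\end{ques}

We show that the answer is \emph{no}, even for three $C^\infty$ maps, see Theorem \ref{main} and Corollary \ref{cor1}.

In another direction, Rapaport \cite{rapan} extended Hochman's theorem to exponentially separated systems of real analytic maps with no common fixed point. It is natural to ask whether analyticity is needed.

\begin{ques}\label{quest2}
Is there a finite $r$ such that exponential separation rules out dimension drop for $C^r$ systems?
\end{ques}

The answer is again \emph{no}, see Theorem \ref{expsep}.

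A related problem of Fraser \cite[Question 17.5.3]{book} is whether the Assouad spectrum of a self-similar set in the line is always equal to its Hausdorff dimension. This is widely expected to be true, see \cite{ffk}. Theorem \ref{spectrum} shows that the corresponding statement for smooth maps is false.

Our method has a parallel in Fraser's work \cite{fraser} on inhomogeneous self-similar sets. Such a set is built from scaled copies of a condensation set $C$, and at scale $\delta$ a copy of ratio $c$ contributes the covering number of $C$ at scale $\delta/c$. The lower box dimension therefore depends on \emph{where} the scales at which $C$ is hard to cover lie, since the different copies transport them to other scales, see \cite[Theorems 2.7 and 2.8]{fraser}.

Breaking an exact overlap has a similar effect. It inserts a scaled copy of a two point set into every cylinder. For similarities these copies become visible at a positive proportion of all scales, and the dimension goes up. For smooth maps the size of a copy can depend on its location. We use this freedom to make the copies from many generations become visible at almost the same scale, so that they cost very little to cover. As in \cite{fraser}, we then need efficient covers only along a sparse sequence of scales.

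The scales are synchronised using Krieger's marker lemma \cite{krieger}. Limits of systems with exact overlaps were used by Baker \cite{baker} and by B\'ar\'any and K\"aenm\"aki \cite{bk} to produce super-exponentially close cylinders, without dimension drop. The effect behind Theorem \ref{spectrum}, that overlapping cylinders can separate at scales far below their own size, was exploited for inhomogeneous attractors in \cite{bfm}.

\subsection{Basic definitions and notation}

We use two separation conditions.

\begin{defn}
An IFS is \emph{pointwise separated} if $S_\bu(x)\neq S_\bv(x)$ for every $x\in F$ and all distinct words $\bu,\bv$ of equal length.
\end{defn}

\begin{defn}
An IFS is \emph{exponentially separated} if there is $c>0$ such that
\[
\sup_{x\in F}|S_\bu(x)-S_\bv(x)|\geq c^n
\]
for every $n \geq 1$ and all distinct $\bu,\bv\in\I^n$.
\end{defn}

The second condition is often stated with the supremum taken over $X$ and for infinitely many $n$ only, and ours implies those versions. Both conditions exclude exact overlaps. Indeed, if $\bu\neq\bv$ and $S_\bu=S_\bv$ on $F$, then $S_{\bu i\bv}=S_{\bv i\bu}$ on $F$ for every letter $i$. The words $\bu i\bv$ and $\bv i\bu$ have the same length, and they are distinct for some $i$.

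Write $N_\delta(E)$ for the least number of open intervals of length $\delta$ which cover a bounded set $E$. The lower and upper box dimensions, $\lbd E$ and $\ubd E$, are the lower and upper limits of $\log N_\delta(E)/(-\log\delta)$ as $\delta\to0$. By a theorem of Falconer \cite{implicit}, see also \cite{akt}, every self-conformal set satisfies
\begin{equation}\label{equal}
\hd F=\lbd F=\ubd F,
\end{equation}
whatever the overlaps. For $\theta\in(0,1)$, the \emph{Assouad spectrum} $\dim_{\mathrm{A}}^\theta F$ is the infimum of those $\alpha$ for which there is $C>0$ with
\[
N_\delta\big(F\cap B(x,\delta^\theta)\big)\leq C\,\delta^{(\theta-1)\alpha}
\]
for all $x\in F$ and $\delta\in(0,1)$. Its supremum over $\theta$ is the \emph{quasi-Assouad dimension} $\dim_{\mathrm{qA}}F$, see \cite{book}.

Sequences are indexed by $\mathbb{N}=\{1,2,\dots\}$. We write $\sigma$ for the left shift and $z|_n$ for the first $n$ terms of a sequence $z$.

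\section{Results}

Fix integers $b\geq3$ and $m\geq2$. All of our examples satisfy $S_i'(x)=1/b$ for every $i$ and every $x\in F$, and so have similarity dimension $s=\log m/\log b$. The results on dimension drop are in Section \ref{dropsect} and the result on the Assouad spectrum is in Section \ref{specsect}. Section \ref{delaysect} contains the main counting lemma.

\subsection{Dimension drop}\label{dropsect}

In our main result the bound on the dimension does not depend on the number of maps.

\begin{thm}\label{main}
Let $\log2/\log b<t<1$. There is a pointwise separated $C^\infty$ IFS of $m$ maps such that $S_i'=1/b$ on $F$ for all $i$, and
\[
\hd F=\bd F\leq t.
\]
The maps can be chosen arbitrarily close to $x\mapsto x/b$ in the $C^\infty$ topology.
\end{thm}

We prove Theorem \ref{main} in Section \ref{mainproof}. It answers Question \ref{quest1}.

\begin{cor}\label{cor1}
There is a $C^\infty$ IFS of three maps, without exact overlaps, for which $\hd F<s<1$. For every $\varepsilon>0$ there is also a $C^\infty$ IFS, without exact overlaps, for which $s>1$ and $\hd F<\varepsilon$.
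\end{cor}

\begin{proof}
For the first claim take $m=3$, $b=4$ and $t=3/5$, so that $s=\log3/\log4>3/4$. For the second take $b$ large and $m>b$.
\end{proof}

The formula for measures fails too. The maps in Theorem \ref{main} generate a free semigroup, so with equal weights the random walk entropy is $\log m$. The Lyapunov exponent is $\log b$. However, the stationary measure is carried by $F$, and so has dimension at most $t$.

If we give up infinite smoothness, then the compositions can be kept exponentially far apart. This answers Question \ref{quest2}.

\begin{thm}\label{expsep}
Let $\log2/\log b<t<1$ and let $r\geq2$ be an integer. There is an exponentially separated $C^r$ IFS of $m$ maps such that $S_i'=1/b$ on $F$ for all $i$, and
\[
\hd F=\bd F\leq t.
\]
\end{thm}

We prove Theorem \ref{expsep} in Section \ref{expproof}. Both constructions use bump functions, and neither says anything about analytic maps. We leave the following open.

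\begin{ques}
Can dimension drop occur for a real analytic IFS without exact overlaps? Can it occur for an exponentially separated $C^\infty$ IFS?
\end{ques}

\subsection{The Assouad spectrum}\label{specsect}

Moving the branching of many generations into one range of scales can also make a small set very thick in places.

\begin{thm}\label{spectrum}
Let $p\geq2$ be an integer, let $\theta=p/(p+1)$ and let $1/p<t<1$. There is a $C^\infty$ IFS of four maps with
\[
\hd F=\bd F\leq t\qquad\text{and}\qquad\dim_{\mathrm{A}}^\theta F=\dim_{\mathrm{qA}}F=1.
\]
\end{thm}

We prove Theorem \ref{spectrum} in Section \ref{specproof}. No separation condition is claimed for this example.

\subsection{Delays}\label{delaysect}

In the next lemma one should think of $z$ as the digits of a point of an attractor, and of $e_j$ as an extra binary choice made in generation $j$. This choice becomes visible $d(\sigma^jz)$ generations later. For a constant delay, the extra choices would multiply the number of possibilities at level $n$ by $2^n$. For a suitable variable delay they cost almost nothing.

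\begin{lma}\label{keylem}
Let $\A$ be a finite alphabet and let $Z\subseteq\A^\mathbb{N}$ satisfy $\sigma Z\subseteq Z$. Suppose that, for some $C \geq 1$ and $\beta\geq2$,
\[
\lvert\{z|_n:z\in Z\}\rvert\leq C\beta^n\qquad\text{for all }n.
\]
Let $\gamma>\beta$, let $k\in\mathbb{N}$ and let $P \subset \A^\mathbb{N}$ be a finite set of periodic sequences. Then there are a constant $C'$ and a locally constant function $d:\A^\mathbb{N}\to\{0,k,2k,\dots\}$, vanishing on $P$, such that for every $n$ there are at most $C'\gamma^n$ pairs
\begin{equation}\label{pairs}
\bigg(z|_n,\ \ \sum_{j=1}^ne_j\,b^{-j-d(\sigma^jz)}\bigg)\qquad\text{with } z\in Z \text{ and } e\in\{0,1\}^n.
\end{equation}
\end{lma}

We prove Lemma \ref{keylem} in Section \ref{keyproof}.

\section{Proofs}

\subsection{Preliminary results and notation}

Put $\lambda=1/b$ and write $\|\cdot\|$ for the supremum norm. For a tuple of functions we take the largest of the norms of its entries. A \emph{system} is a tuple $\Phi=(\phi_i)_{i\in\I}$ of $C^2$ functions on $X$ with
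\begin{equation}\label{bounds}
\|\phi_i\|\leq1/2\qquad\text{and}\qquad\|\phi_i'\|\leq1/2.
\end{equation}
It defines the IFS
\[
S_i(x)=\lambda\big(x+\phi_i(x)\big),
\]
for which $S_i(X)\subseteq[-1/2,1/2]$ and $0<S_i'\leq1/2$. Let $\pi:\I^\mathbb{N}\to F$ be the coding map, so that $\pi(\bu\omega)=S_\bu(\pi(\omega))$. Iterating this relation gives
\begin{equation}\label{series}
\pi(\omega)=\sum_{j=1}^\infty\lambda^j\phi_{\omega_j}\big(\pi(\sigma^j\omega)\big).
\end{equation}
Objects belonging to a second system $\tilde\Phi$ will carry a tilde. Since $\|\pi-\tilde\pi\|\leq\frac12\|\pi-\tilde\pi\|+\lambda\|\Phi-\tilde\Phi\|$, we have
\begin{equation}\label{cont}
\|\pi-\tilde\pi\|\leq\|\Phi-\tilde\Phi\|.
\end{equation}

Call a function \emph{$\rho$-flat on $F$} if it is constant on $X\cap(x-\rho,x+\rho)$ for each $x\in F$. A locally constant function on $F$ has finitely many level sets, which are compact. It therefore extends to a $C^\infty$ function which is $\rho$-flat on $F$ for some $\rho>0$.

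We say that a system is \emph{digital}, of \emph{depth} $D \in \mathbb{N}$, if the inequalities (\ref{bounds}) are strict and each $\phi_i$ is $C^\infty$, is $\rho$-flat on $F$ for some $\rho>0$, and satisfies $\phi_i(F)\subset b^{-D}\mathbb{Z}$. For such a system, (\ref{series}) gives
\begin{equation}\label{lattice}
\pi(\bu\omega)\in\lambda^n\pi(\omega)+b^{-D-n}\mathbb{Z}\qquad\text{for all }\bu\in\I^n \text{ and } \omega\in\I^\mathbb{N}.
\end{equation}
In particular, for every integer $N\geq D$,
\begin{equation}\label{shift}
b^N\pi(\sigma\omega)\equiv b\cdot b^N\pi(\omega)\pmod1.
\end{equation}
A digital system has $S_i'=\lambda$ on its attractor. By (\ref{cont}), so does every $C^1$ limit of digital systems.

Small flat perturbations of a digital system can be computed exactly.

\begin{lma}\label{perturb}
Let $\Phi$ be digital of depth $D$, and let $\Psi=(\psi_i)_{i\in\I}$ be $C^\infty$ functions with $\psi_i(F)\subset b^{-D'}\mathbb{Z}$, where $D'\geq D$. Suppose that all the $\phi_i$ and $\psi_i$ are $\rho$-flat on $F$, that $\|\Psi\|\leq\rho/2$, and that $\tilde\Phi=\Phi+\Psi$ satisfies \eqref{bounds} strictly. Then $\tilde\Phi$ is digital of depth $D'$, its entries are $(\rho/2)$-flat on $\tilde F$, and
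\[
\tilde\pi(\omega)=\pi(\omega)+\sum_{j=1}^\infty\lambda^j\psi_{\omega_j}\big(\pi(\sigma^j\omega)\big).
\]
\end{lma}

\begin{proof}
By (\ref{cont}) we have $\|\tilde\pi-\pi\|\leq\rho/2$. Hence, for every $\omega$, each $\phi_i$ and $\psi_i$ is constant on the open $(\rho/2)$-neighbourhood of $\tilde\pi(\omega)$, with the value that it takes at $\pi(\omega)$. The formula now follows by applying (\ref{series}) to both systems.
\end{proof}

A point of $F$ may have many codings $\omega$. The next lemma provides a symbolic description which depends only on the point.

\begin{lma}\label{itinerary}
Let $\Phi$ be digital of depth $D$, and suppose that $\ubd F<t'<1$. There are a finite alphabet $\A$, a continuous map $z:F\to\A^\mathbb{N}$ and a constant $C \geq 1$ such that:
\begin{itemize}
\item[(1)] $z(\pi(\sigma\omega))=\sigma z(\pi(\omega))$ for all $\omega$;
\item[(2)] for each $n$, there are at most $Cb^{t'n}$ words $z(x)|_n$ with $x\in F$;
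\item[(3)] for each $n$, every level set of $x\mapsto z(x)|_n$ can be covered by at most $C$ intervals of length $\lambda^n$;
\item[(4)] if $z(x)=z(x')$, then $x-x'\in b^{-D}\mathbb{Z}$.
\end{itemize}
\end{lma}

\begin{proof}
Let $y(x)=b^Dx \bmod 1$ and $Y=y(F)\subset\mathbb{R}/\mathbb{Z}$. The set $Y$ is compact, it has empty interior, and by (\ref{shift}) it is mapped into itself by multiplication by $b$. Let $\A$ be a finite partition of the circle into arcs of length less than $\lambda/2$ whose endpoints are not in $Y$. Let $\eta>0$ be the distance from $Y$ to the set of endpoints. Define $z(x)_j$ to be the arc containing $b^{j-1}y(x)$. Then (1) follows from (\ref{shift}).

If $x,x' \in F$ and $|x-x'|<\eta\lambda^{D+n}$, then $z(x)|_n=z(x')|_n$. This gives continuity and, since $\ubd F<t'$, it also gives (2).

Conversely, suppose that $z(x)|_n=z(x')|_n$. Multiplication by $b$ expands distances smaller than $\lambda/2$ by exactly the factor $b$, so $y(x)$ and $y(x')$ are less than $\lambda^n/2$ apart. Thus $x'$ lies within $\lambda^{D+n}/2$ of $x+b^{-D}\mathbb{Z}$, and (3) and (4) follow.
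\end{proof}

Finally, we need Krieger's marker lemma \cite{krieger}, in a form where markers are determined by the symbols to their right. We include the short argument.

\begin{lma}\label{markers}
Let $\A$ be a finite alphabet and let $N\geq2$. There are $R\in\mathbb{N}$ and $\mathcal{M}\subseteq\A^R$ with the following properties. Call an integer $a\geq0$ a \emph{marker} of $z\in\A^\mathbb{N}$ if $z_{a+1}\cdots z_{a+R}\in\mathcal{M}$. Then:
\begin{itemize}
\item[(1)] distinct markers of $z$ differ by at least $N$;
\item[(2)] if $a'\geq a+R$ and $[a,a']$ contains no marker, then $z_{a+R}\cdots z_{a'}$ has a period less than $N$;
\item[(3)] a sequence with a period less than $N$ has no markers.
\end{itemize}
\end{lma}

\begin{proof}
Let $w_1,\dots,w_q$ be the words of length $2N$ which have no period less than $N$. Extend $z$ arbitrarily to a two-sided sequence, and select integers in $q$ rounds. In round $i$, select every $c$ such that $z_{c+1}\cdots z_{c+2N}=w_i$ and no integer selected in an earlier round is at distance less than $N$ from $c$. Two occurrences of $w_i$ are at least $N$ apart, and hence so are any two selected integers.

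Put $Q=qN$ and $R=2Q+2N$. Whether $c$ is selected depends only on $z_{c-Q+1}\cdots z_{c+Q+2N}$. We may therefore define $\mathcal{M}$ so that $a$ is a marker exactly when $a+Q$ is selected. Properties (1) and (3) are then clear.

In the situation of (2), let $a+Q+N\leq c\leq a'+Q-N$. No selected integer is at distance less than $N$ from $c$, so the window $z_{c+1}\cdots z_{c+2N}$ has a period less than $N$. Consecutive windows share $2N-1$ symbols. By the theorem of Fine and Wilf \cite{finewilf}, a word with periods $g$ and $g'$ and length at least $g+g'$ has period $\gcd(g,g')$. Consecutive windows therefore have the same least period. This is then a period of the union of the windows, which contains $z_{a+R}\cdots z_{a'}$.
\end{proof}

\subsection{Proof of Lemma \ref{keylem}}\label{keyproof}

Choose $\tau>1$ with $\beta\tau^2\leq\gamma$. Choose $N \geq 2$ larger than the least periods of the sequences in $P$, and so large that
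\begin{equation}\label{chooseN}
C(\ell+1)^k\leq\tau^\ell\qquad\text{for all }\ell\geq N.
\end{equation}
Take $R$ and $\mathcal{M}$ from Lemma \ref{markers}, and then choose an integer $G>R$ with
\begin{equation}\label{chooseG}
N\lvert\A\rvert^{R+N+1}\leq\tau^G.
\end{equation}
If $z$ has a marker in $[0,G]$, let $a$ be the first one and put $d(z)=k\lfloor a/k\rfloor$. Otherwise put $d(z)=0$. The function $d$ is locally constant, and it vanishes on $P$ by Lemma \ref{markers} (3).

Fix $n$. The markers of $z$ in $[1,n-1]$ cut $\{1,\dots,n\}$ into blocks of the form $(a,a']$. Any $N$ consecutive integers contain at most one marker, so by (\ref{chooseN}) the number of possible decompositions is at most
\begin{equation}\label{decomp}
(N+1)^{\lceil n/N\rceil}\leq(N+1)\tau^n.
\end{equation}
Fix a decomposition. The pair (\ref{pairs}) is determined once we know, for every block $(a,a']$, the word $z_{a+1}\cdots z_{a'}$ and the part of the sum with $a<j\leq a'$. We count these data.

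First consider a block which is neither the first nor the last. Its length $\ell=a'-a$ is at least $N$. For every $j$ in the block, the first marker of $\sigma^jz$ is $a'-j$. There are two cases.
\\ \\
\emph{Case 1: $\ell\leq G$.} For every $j$ in the block,
\[
j+d(\sigma^jz)=j+k\lfloor(a'-j)/k\rfloor\in(a'-k,a'].
\]
The sum over the block is thus determined by $k$ integers between $0$ and $\ell$. The word is an initial segment of $\sigma^az\in Z$. By (\ref{chooseN}), the number of possibilities is at most
\[
C\beta^\ell(\ell+1)^k\leq(\beta\tau)^\ell.
\]
\emph{Case 2: $\ell>G$.} By Lemma \ref{markers} (2), the word $z_{a+1+R}\cdots z_{a'-1}$ has a period less than $N$. So there are at most $N\lvert\A\rvert^{R+N+1}$ choices for $z_{a+1}\cdots z_{a'}$. The delays in the block are determined by $a'$, so there are at most $2^\ell\leq\beta^\ell$ choices for the sum. By (\ref{chooseG}), the number of possibilities is again at most $(\beta\tau)^\ell$.
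\\ \\
It remains to treat the first and last blocks, which may coincide. We record the first marker in $[n,n+G]$, or the fact that there is none. There are $G+2$ choices, and after making one all the delays $d(\sigma^jz)$ with $1 \leq j\leq n$ are known. If the first or last block has length at most $G$, then it has at most $(2\lvert\A\rvert)^G$ possibilities. If it is longer, then the estimate of Case 2 applies.

Multiplying over all the blocks and using (\ref{decomp}), the number of pairs (\ref{pairs}) is at most
\[
(N+1)(G+2)(2\lvert\A\rvert)^{2G}\,(\beta\tau^2)^n,
\]
which proves the lemma. \hfill\qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $\mathcal{D}$ be the set of digital systems with $\ubd F<t$. It contains the zero system, for which $S_i(x)=\lambda x$ and $F=\{0\}$. We first show that any one pair of words can be separated without leaving $\mathcal{D}$.

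\begin{lma}\label{separate}
Let $\Phi\in\mathcal{D}$ and let $\bu,\bv\in\I^k$ be distinct. Then $\Phi$ is a $C^\infty$ limit of systems $\tilde\Phi\in\mathcal{D}$ for which $\tilde\pi(\bu\omega)\neq\tilde\pi(\bv\omega)$ for all $\omega\in\I^\mathbb{N}$.
\end{lma}

\begin{proof}
Let $\Phi$ have depth $D$, and choose $t'$ and $\gamma$ with
\[
\max\{\ubd F,\ \log2/\log b\}<t'<t\qquad\text{and}\qquad b^{t'}<\gamma<b^t.
\]
Let $z$ be given by Lemma \ref{itinerary}. Let $d$ be given by Lemma \ref{keylem} with $Z=z(F)$, $\beta=b^{t'}$, $P=\emptyset$, and $k$ the length of $\bu$ and $\bv$. Since $\bu\neq\bv$, there is a letter $i$ with
\begin{equation}\label{patterns}
\{j:u_j=i\}\neq\{j:v_j=i\}.
\end{equation}
Let $\psi_i$ be a $C^\infty$ extension of the locally constant function $x\mapsto\lambda^{d(z(x))}$ which is flat on $F$, and let the other entries of $\Psi$ be zero. For all large integers $M$, Lemma \ref{perturb} shows that $\tilde\Phi=\Phi+\lambda^M\Psi$ is digital and that
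\[
\tilde\pi(\omega)=\pi(\omega)+\lambda^M\eta(\omega),\qquad\text{where}\qquad\eta(\omega)=\sum_{j:\,\omega_j=i}\lambda^{j+d(\sigma^jz(\pi(\omega)))}.
\]
Here we have used Lemma \ref{itinerary} (1). Clearly $\tilde\Phi\to\Phi$ in $C^\infty$ as $M\to\infty$.
\\ \\
\emph{The dimension.} Put $e_j=1$ if $\omega_j=i$ and $e_j=0$ otherwise, and fix the value of the pair (\ref{pairs}) associated with $z(\pi(\omega))$ and $e_1\cdots e_n$. By Lemma \ref{itinerary} (3), its first entry confines $\pi(\omega)$ to $C$ intervals of length $\lambda^n$. Its second entry confines $\eta(\omega)$ to an interval of length $\sum_{j>n}\lambda^j<\lambda^n$. Hence
\[
N_{2\lambda^n}(\tilde F)\leq CC'\gamma^n
\]
for all $n$. It follows that $\ubd\tilde F\leq\log\gamma/\log b<t$, and so $\tilde\Phi\in\mathcal{D}$.
\\ \\
\emph{The separation.} Fix $\omega$. The terms with $j>k$ in $\eta(\bu\omega)$ and $\eta(\bv\omega)$ are the same, so
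\[
\eta(\bu\omega)-\eta(\bv\omega)=\sum_{j\leq k:\,u_j=i}\lambda^{T_j}\ -\sum_{j\leq k:\,v_j=i}\lambda^{T_j'}
\]
for some positive integers $T_j$ and $T'_j$. Since all delays are multiples of $k$, both $T_j$ and $T_j'$ are congruent to $j$ modulo $k$. Each of the two sums therefore consists of distinct powers of $\lambda$, and by (\ref{patterns}) the two sets of exponents are different. Finite base $b$ expansions are unique, and so
\[
0<|\eta(\bu\omega)-\eta(\bv\omega)|<1.
\]
On the other hand, $\pi(\bu\omega)-\pi(\bv\omega)\in b^{-D-k}\mathbb{Z}$ by (\ref{lattice}). Consequently $\tilde\pi(\bu\omega)\neq\tilde\pi(\bv\omega)$ whenever $M\geq D+k$.
\end{proof}

We can now prove Theorem \ref{main}. Let $\mathcal{X}$ be the closure of $\mathcal{D}$ in $C^\infty(X)^m$. This is a non-empty completely metrisable space. Each of its elements is a system with $S_i'=\lambda$ on $F$. For distinct words $\bu,\bv$ of equal length and for $h\in\mathbb{N}$, let
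\begin{eqnarray*}
\mathcal{U}_{\bu,\bv}&=&\big\{\Phi\in\mathcal{X}:\pi(\bu\omega)\neq\pi(\bv\omega)\text{ for all }\omega\big\},\\
\mathcal{V}_h&=&\big\{\Phi\in\mathcal{X}:N_\delta(F)<\delta^{-t}\text{ for some }\delta<1/h\big\}.
\end{eqnarray*}
These sets are open in $\mathcal{X}$, by (\ref{cont}) and the compactness of $\I^\mathbb{N}$. The set $\mathcal{U}_{\bu,\bv}$ is dense by Lemma \ref{separate}, and $\mathcal{V}_h$ is dense because it contains $\mathcal{D}$. By the Baire category theorem, the intersection of all these sets is dense in $\mathcal{X}$. In particular, it contains systems arbitrarily close to zero.

Any system in the intersection is pointwise separated and has $\lbd F\leq t$. The theorem now follows from (\ref{equal}). \hfill\qed

\subsection{Proof of Theorem \ref{expsep}}\label{expproof}

Here the perturbations have to be made quantitatively. On the other hand, each pair of words need only be separated at one point, so markers are not required.

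Let $\I=\{0,\dots,m-1\}$. Since $2<b^t$, we can choose $\varepsilon\in(0,1/6)$ such that $\kappa=\lambda(1+\varepsilon)$ satisfies $2m^\varepsilon\leq\kappa^{-t}$. Choose $A \in \mathbb{N}$ with $A-1\geq t(A+1)+1$, and put $B=(r+1)(A+1)$. Given an integer $D_0$, define for $k\geq1$
\[
N_k=2D_{k-1},\qquad D_k=BN_k\qquad\text{and}\qquad\rho_k=\lambda^{(A+1)N_k},
\]
so that $\lambda^{D_k}=\rho_k^{r+1}$. Fix a $C^\infty$ function $\mathbb{R} \to [0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $C_r\geq1$ bound its derivatives of order at most $r$. Since $N_k\geq2^kD_0$, we can take $D_0$ so large that
\begin{equation}\label{large}
mC_r\sum_{k=1}^\infty\rho_k<\varepsilon,\qquad\sum_{k=1}^\infty\frac1{N_k-1}<\varepsilon\qquad\text{and}\qquad b^{N_k}>24\,b\,m^k\ \text{ for all }k.
\end{equation}
\emph{Step 1: The construction.} Let $\Phi_0$ be the constant system with $\phi_0=0$ and $\phi_i=\lambda$ for $i\geq1$. We will define
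\[
\Phi_k=\Phi_{k-1}+\big(i\lambda^{D_k}\psi_k\big)_{i\in\I},\qquad\text{where}\qquad\psi_k(x)=\chi_k\big(b^{N_k}x\bmod1\big).
\]
Write $\pi_k$ and $F_k$ for the coding map and attractor of $\Phi_k$. The $C^\infty$ function $\chi_k:\mathbb{R}/\mathbb{Z}\to[0,1]$ will satisfy:
\begin{itemize}
\item[(a)] $\chi_k(\lambda)=1$, and $\chi_k$ vanishes outside $(\lambda-\lambda^{N_k},\lambda+\lambda^{N_k})$;
\item[(b)] $\psi_k$ is $\rho_k$-flat on $F_{k-1}$, and takes only the values $0$ and $1$ there;
\item[(c)] the derivatives of $\psi_k$ of order at most $r$ are bounded by $C_r\rho_k^{-r}$.
\end{itemize}
Suppose that $\chi_1,\dots,\chi_k$ have been chosen, where $k\geq0$. For $1 \leq l\leq k$, the $C^r$ norm of $\Phi_l-\Phi_{l-1}$ is at most $mC_r\rho_l$, and its supremum norm is at most $m\lambda^{D_l}\leq\rho_l/2$. By (\ref{large}), each $\Phi_l$ satisfies (\ref{bounds}) strictly and its maps have Lipschitz constant at most $\kappa$. As $\rho_{l+1}\leq\rho_l/2$, Lemma \ref{perturb} applies at every stage. It shows that $\Phi_l$ is digital of depth $D_l$, and that
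\begin{equation}\label{recursion}
\pi_l(\omega)=\pi_{l-1}(\omega)+\lambda^{D_l}\sum_{j=1}^\infty\lambda^j\,\omega_j\,e_l(\sigma^j\omega),\qquad\text{where } e_l=\psi_l\circ\pi_{l-1}.
\end{equation}
Note that $e_l$ takes only the values $0$ and $1$. We claim that
\begin{equation}\label{uniform}
N_\delta(F_k)\leq3b\,m^k\delta^{-t}\qquad\text{for all }\delta\in(0,1).
\end{equation}

If $e_l(\omega)=1$, then $b^{N_l}\pi_{l-1}(\omega)$ is within $\lambda^{N_l}$ of $\lambda$ modulo 1. By (\ref{shift}), for $1\leq j\leq N_l-2$ the point $b^{N_l}\pi_{l-1}(\sigma^j\omega)$ is then within $\lambda^2$ of $0$ modulo 1, and so $e_l(\sigma^j\omega)=0$. Call the position $j$ \emph{active} for $\omega$ if $e_l(\sigma^j\omega)=1$ for some $l\leq k$. This depends only on the letters to the right of $j$. By what we have just shown and (\ref{large}), at most $\varepsilon n+k$ of the positions $1,\dots,n$ are active.

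If $j$ is not active, then replacing $\omega_j$ by $\min\{\omega_j,1\}$ changes none of the numbers $\pi_l(\sigma^h\omega)$ with $l\leq k$ and $h\geq0$. This is clear for $l=0$, and follows for larger $l$ by induction from (\ref{recursion}). Hence every point $\pi_k(\bu0^\infty)$ with $\bu\in\I^n$ arises from a word $\bu$ whose letters at the inactive positions are $0$ or $1$. Reading from right to left, we can recover such a word from the numbers $\min\{u_j,1\}$ and the list of its letters at the active positions. There are therefore at most
\[
2^nm^{\varepsilon n+k}\leq m^k\kappa^{-tn}
\]
such points, and every point of $F_k$ is within $\kappa^n$ of one of them. Taking the least $n$ with $3\kappa^n\leq\delta$ proves (\ref{uniform}).

We can now choose $\chi_{k+1}$. Write $N=N_{k+1}$. By (\ref{uniform}) with $\delta=\rho_{k+1}$, the set $Y=b^NF_k\bmod1$ is covered by at most $3b\,m^kb^{t(A+1)N}$ arcs of length $\lambda^{AN}$. Each of the arcs $(\lambda-\lambda^N,\lambda)$ and $(\lambda,\lambda+\lambda^N)$ contains at least $b^{(A-1)N}/4$ disjoint open subarcs of length $3\lambda^{AN}$, and an arc of the cover meets at most two of these. By (\ref{large}) and the choice of $A$,
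\[
b^{(A-1)N}/4>6b\,m^kb^{t(A+1)N}.
\]
So on each side of $\lambda$ one of the subarcs misses $Y$. Using rescaled copies of the function fixed above, let $\chi_{k+1}$ rise from $0$ to $1$ on the middle third of the left subarc, fall back to $0$ on the middle third of the right subarc, and be locally constant elsewhere. Then (a)--(c) hold, and the induction is complete.
\\ \\
\emph{Step 2: The dimension.} The systems $\Phi_k$ converge in $C^r$ to a system $\Phi$, which satisfies $S_i'=\lambda$ on $F$. By (\ref{cont}),
\begin{equation}\label{error}
\|\pi-\pi_k\|\leq\delta_k, \qquad \text{where } \delta_k=2m\lambda^{D_{k+1}}.
\end{equation}
Hence $N_{3\delta_k}(F)\leq3b\,m^k\delta_k^{-t}$ by (\ref{uniform}). Since $k/D_{k+1}\to0$, this gives $\lbd F\leq t$, and (\ref{equal}) applies.
\\ \\
\emph{Step 3: The separation.} Let $\bu,\bv\in\I^n$ with $u_J\neq v_J$. Let $k \geq 1$ be least with $N_k\geq2n$ and write $N=N_k$, so that $N\geq n+D_{k-1}$. Put
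\[
\omega=0^q10^\infty,\qquad\text{where } q=N+J-n-1.
\]
In each of our systems $\phi_0$ vanishes identically and $\phi_1(0)=\lambda$, so $\pi_{k-1}(\omega)=\lambda^{q+2}$. For $\bw\in\{\bu,\bv\}$ and $1\leq j\leq n$, it follows from (\ref{lattice}) that
\[
b^N\pi_{k-1}\big(\sigma^j(\bw\omega)\big)\equiv b^N\lambda^{n-j+q+2}=\lambda^{J-j+1}\pmod1.
\]
Modulo 1, this equals $\lambda$ if $j=J$ and lies in $[0,\lambda^2]$ otherwise. By (a), the only $j\leq n$ with $e_k(\sigma^j(\bw\omega))=1$ is $j=J$. Now (\ref{recursion}) gives
\[
\pi_k(\bu\omega)-\pi_k(\bv\omega)=\big(\pi_{k-1}(\bu\omega)-\pi_{k-1}(\bv\omega)\big)+(u_J-v_J)\lambda^{D_k+J}.
\]
The first term lies in $b^{-N}\mathbb{Z}$ by (\ref{lattice}). The modulus of the second lies between $\lambda^{D_k+n}$ and $\lambda^N/2$. So the sum has modulus at least $\lambda^{D_k+n}$. Since $n<D_k$, $D_{k+1}\geq3D_k$ and $4m\lambda^{D_k}\leq1$, we deduce from (\ref{error}) that
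\[
|S_\bu(\pi(\omega))-S_\bv(\pi(\omega))|\geq\lambda^{D_k+n}-4m\lambda^{D_{k+1}}\geq\lambda^{2D_k}.
\]
Finally, either $k=1$ or $N_k=2BN_{k-1}<4Bn$. Thus $D_k\leq B\max\{N_1,4B\}\,n$, and the IFS is exponentially separated. \hfill\qed

\subsection{Proof of Theorem \ref{spectrum}}\label{specproof}

Take $b=2^p$ and $\I=\{0,1\}^2$, and write letters as $(a,e)$. For a sequence $a\in\{0,1\}^\mathbb{N}$ let
\[
\xi(a)=\sum_{j=1}^\infty a_j\lambda^{j+1}.
\]
For $q\in\mathbb{N}$, let $O_q$ be the image under $\xi$ of the shift orbit of $(10^q)^\infty$. Each $O_q$ is finite. It is at positive distance from the union of the others, because the gap between the first two ones of a sequence identifies $q$.

Let $\mathcal{D}'$ be the set of digital systems with $\ubd F<t$ which have the form
\[
\phi_{(a,e)}=\lambda a+e\phi,
\]
where $\phi$ vanishes in a neighbourhood of $O_q$ for all sufficiently large $q$. Using the letters with $e=0$, we see that $F$ contains the image of $\xi$. If $\phi=0$, then $F$ is equal to this image, which has dimension $1/p$. So $\mathcal{D}'$ is not empty.

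\begin{lma}\label{progression}
Let $\Phi\in\mathcal{D}'$. There are $L\in\mathbb{N}$ and, for all large $n$, systems $\Phi^{(n)}\in\mathcal{D}'$ such that $\Phi^{(n)}\to\Phi$ in $C^\infty$ and the attractor of $\Phi^{(n)}$ contains an arithmetic progression with $b^{n-L}$ terms and gap $\lambda^{(p+1)n-L}$.
\end{lma}

\begin{proof}
Choose $t'$, $\gamma$ and $z$ as in the proof of Lemma \ref{separate}. Choose distinct $q_1,\dots,q_p$ such that $\phi$ vanishes near $O=O_{q_1}\cup\dots\cup O_{q_p}$. By Lemma \ref{itinerary} (1), the set $P=z(O)$ consists of periodic sequences. The base $b$ expansions of two distinct points of $O$ differ infinitely often, so $z$ is injective on $O$ by Lemma \ref{itinerary} (4). Choose $L_0$ such that the words $z(x)|_{L_0}$ with $x\in O$ are distinct. Let $d$ be given by Lemma \ref{keylem} with $Z=z(F)$, $\beta=b^{t'}$, $k=1$ and this set $P$.

Since $z$ and $d$ are continuous and $F$ is nowhere dense, the sets $O_{q_l}$ have disjoint open neighbourhoods $W_l$ such that:
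\begin{itemize}
\item $\phi$ vanishes on $W_l$;
\item the boundary of $W_l$ misses $F$, and the closure of $W_l$ misses $O_q$ for all $q\neq q_l$;
\item if $x\in F\cap W_l$, then $d(z(x))=0$ and $z(x)|_{L_0}=z(x')|_{L_0}$ for some $x'\in O_{q_l}$.
\end{itemize}
Let $\chi_l$ be a $C^\infty$ function which has compact support in $W_l$ and equals 1 near $F\cap W_l$. Define $\tilde\Phi=\Phi^{(n)}$ by replacing $\phi$ with $\phi+\psi$, where
\[
\psi=\sum_{l=1}^p2^{l-1}\lambda^{(p+1-l)n}\chi_l.
\]
Then $\Phi^{(n)}\to\Phi$ in $C^\infty$. For large $n$, Lemma \ref{perturb} shows that $\tilde\Phi$ is digital and that, writing $\omega_j=(a_j,e_j)$,
\begin{equation}\label{newpi}
\tilde\pi(\omega)=\pi(\omega)+\sum_{j=1}^\infty\lambda^je_j\,\psi\big(\pi(\sigma^j\omega)\big).
\end{equation}

To bound the dimension, put $e_j'=e_j$ if $\pi(\sigma^j\omega)\in W_1\cup\dots\cup W_p$, and $e_j'=0$ otherwise. Consider the pair (\ref{pairs}) at level $h>L_0$ associated with $z(\pi(\omega))$ and $e'_1 \cdots e'_h$. The delay vanishes whenever $e_j'=1$, so the second entry of the pair determines $e_1',\dots,e_h'$. For each $j\leq h-L_0$ with $e_j'=1$, the first entry determines which $W_l$ contains $\pi(\sigma^j\omega)$. The pair therefore determines the first $h-L_0$ terms of the sum in (\ref{newpi}). It also confines $\pi(\omega)$ to $C$ intervals of length $\lambda^h$. Hence $N_{2\lambda^{h-L_0}}(\tilde F)\leq CC'\gamma^h$, and so $\tilde\Phi\in\mathcal{D}'$.

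To find the progression, choose $L \in \mathbb{N}$ such that, for each $l$, we have $\xi(a)\in W_l$ whenever $a$ agrees with a shift of $(10^{q_l})^\infty$ in its first $L$ places. Let $n>L$, and let $a$ be the concatenation of the $p$ words $(10^{q_l})^\infty|_n$, for $l=1,\dots,p$, followed by zeros. Let $e_j$ be arbitrary for
\[
j=(l-1)n+i,\qquad 1\leq l\leq p,\quad1\leq i\leq n-L,
\]
and zero otherwise. For each of these $j$ we have $\xi(\sigma^ja)\in W_l$, where $\phi$ vanishes. Downward induction on $j$, starting from $j=pn$, shows that $\pi(\sigma^j\omega)=\xi(\sigma^ja)$ for all $j\geq0$. Thus (\ref{newpi}) becomes
\[
\tilde\pi(\omega)=\xi(a)+\lambda^{pn}\sum_{i=1}^{n-L}\lambda^i\sum_{l=1}^p2^{l-1}e_{(l-1)n+i}.
\]
The inner sums range independently over $\{0,\dots,b-1\}$, which gives the required progression.
\end{proof}

Let $\mathcal{X}'$ be the closure of $\mathcal{D}'$ in $C^\infty(X)^4$. For $h\in\mathbb{N}$, let $\mathcal{W}_h$ be the set of $\Phi\in\mathcal{X}'$ such that, for some $\delta<1/h$, the attractor contains more than $\delta^{\theta-1+1/h}$ points whose pairwise distances lie in $(\delta,\delta^\theta)$. This set is open by (\ref{cont}).

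It is also dense. To see this, take $\delta=\lambda^{(p+1)n}$, so that $\delta^\theta=\lambda^{pn}$. The progression in Lemma \ref{progression} has $b^{-L}\delta^{\theta-1}$ terms, and their pairwise distances lie in $(\delta,\delta^\theta)$. Hence $\Phi^{(n)}\in\mathcal{W}_h$ for all large $n$.

The sets $\mathcal{V}_h$, defined as in Section \ref{mainproof} with $\mathcal{X}'$ in place of $\mathcal{X}$, are open and dense as before. By the Baire category theorem there is a system which lies in $\mathcal{V}_h\cap\mathcal{W}_h$ for every $h$. Its attractor satisfies $\lbd F\leq t$ and $\dim_{\mathrm{A}}^\theta F=1$. Together with (\ref{equal}), this proves the theorem. \hfill\qed

\begin{thebibliography}{99}

\bibitem{akt} J. Angelevska, A. K\"aenm\"aki and S. Troscheit. Self-conformal sets with positive Hausdorff measure, \emph{Bull. Lond. Math. Soc.}, \textbf{52}, (2020), 200--223.

\bibitem{baker} S. Baker. Iterated function systems with super-exponentially close cylinders, \emph{Adv. Math.}, \textbf{379}, (2021), 107548.

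\bibitem{bfm} S. Baker, J. M. Fraser and A. M\'ath\'e. Inhomogeneous self-similar sets with overlaps, \emph{Ergodic Theory Dynam. Systems}, \textbf{39}, (2019), 1--18.

\bibitem{bk} B. B\'ar\'any and A. K\"aenm\"aki. Super-exponential condensation without exact overlaps, \emph{Adv. Math.}, \textbf{379}, (2021), 107549.

\bibitem{implicit} K. J. Falconer. Dimensions and measures of quasi self-similar sets, \emph{Proc. Amer. Math. Soc.}, \textbf{106}, (1989), 543--554.

\bibitem{ffk} K. J. Falconer, J. M. Fraser and A. K\"aenm\"aki. On the Marstrand projection theorem for the Assouad spectrum, preprint, (2026), arXiv:2606.28830.

\bibitem{finewilf} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.}, \textbf{16}, (1965), 109--114.

\bibitem{fraser} J. M. Fraser. Inhomogeneous self-similar sets and box dimensions, \emph{Studia Math.}, \textbf{213}, (2012), 133--156, arXiv:1301.1881.

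\bibitem{book} J. M. Fraser. \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2021.

\bibitem{hochman} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.}, \textbf{180}, (2014), 773--822.

\bibitem{kk} S. Kittle and C. Kogler. The exact overlaps conjecture for self-similar measures on the real line, preprint, (2026), arXiv:2610.10511.

\bibitem{krieger} W. Krieger. On the subsystems of topological Markov chains, \emph{Ergodic Theory Dynam. Systems}, \textbf{2}, (1982), 195--202.

\bibitem{openai} OpenAI. The entropy-rate dimension formula for self-similar measures on the line, preprint, (2026), github.com/openai/math.

\bibitem{rapalg} A. Rapaport. Proof of the exact overlaps conjecture for systems with algebraic contractions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, \textbf{55}, (2022), 1357--1377.

\bibitem{rapan} A. Rapaport. Dimension of self-conformal measures associated to an exponentially separated analytic IFS on $\mathbb{R}$, preprint, (2024).

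\bibitem{simon} K. Simon. Overlapping cylinders: the size of a dynamically defined Cantor-set, in \emph{Ergodic Theory of $\mathbb{Z}^d$ Actions}, London Math. Soc. Lecture Note Ser., \textbf{228}, Cambridge University Press, 1996.

\bibitem{varju} P. P. Varj\'u. On the dimension of Bernoulli convolutions for all transcendental parameters, \emph{Ann. of Math.}, \textbf{189}, (2019), 1001--1011.

\end{thebibliography}

\end{document}
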